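\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\ord}{\operatorname{ord}}
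\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}

\numberwithin{equation}{section}
\title{Elliptic curves on Calabi--Yau double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A Calabi--Yau variety with a rational map of degree two onto a uniruled variety is covered by elliptic curves. This proves Lang's covering conjecture for such varieties in every dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

By a \emph{Calabi--Yau variety} we mean a normal projective variety with canonical singularities whose canonical divisor is Cartier and numerically trivial. A variety is \emph{covered} by curves of a given kind if its very general point lies in the image of a nonconstant morphism from such a curve. Lang conjectured that a variety which is not of general type is swept out by the images of nonconstant rational maps from abelian varieties \cite{Lan86} (see also \cite{Voi04}). We settle this conjecture for Calabi--Yau double covers.

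\begin{theorem}\label{mainthm}
Let $Y$ be a Calabi--Yau variety which admits a dominant rational map of degree two to a uniruled variety. Then $Y$ is covered by elliptic curves.
\end{theorem}

The theorem applies to every Calabi--Yau variety whose degree of irrationality is two, and to every Calabi--Yau variety with an involution that fixes a divisor pointwise. It also produces rational curves.

\begin{corollary}\label{cor:rational}
In Theorem~\ref{mainthm}, assume that $Y$ is smooth and simply connected. Then $Y$ contains a rational curve.
\end{corollary}

We deduce Theorem~\ref{mainthm} from a statement about automorphisms of any prime order $m$. For $m=2$, an \emph{$m$-curve} is a smooth projective curve of genus one. For odd $m$, it is the smooth projective model $C_m$ of $y^m=x(x-1)$, which has genus $(m-1)/2$.

\begin{theorem}\label{thm:general}
Let $Y$ be a smooth projective variety with an automorphism $\sigma$ of prime order $m$. Let $R$ be the sum of the prime divisors fixed pointwise by $\sigma$. Assume that there is no $\epsilon>0$ for which $K_Y-\epsilon R$ is pseudo-effective. Then $Y$ is covered by $m$-curves.
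\end{theorem}

The assumption holds if $K_Y\equiv0$ and $R\ne0$. It also holds if $R$ is big and $Y$ is not of general type. For $m=2,3$ we obtain Lang's conjecture in both cases. For odd $m$, the variety $Y$ is dominated by a product $C_m\times T$ with $\dim T=\dim Y-1$.

Projective K3 surfaces are covered by elliptic curves, by a theorem of Bogomolov and Mumford \cite{MM83}. In higher dimension, Voisin treated the Calabi--Yau double covers of $\PP^n$, using lines with many tangencies to the branch divisor \cite{Voi03}. Koll\'ar and Larsen determined when a finite quotient of a Calabi--Yau variety is uniruled \cite{KL07}. Garbagnati and Penegini realized many K3 surfaces with a non-symplectic automorphism of odd prime order as quotients of products of curves, up to birational equivalence \cite{GP13}.

We do not settle Lang's conjecture in general, and for $m\geq5$ the curves of Theorem~\ref{thm:general} are not elliptic. Some restriction is to be expected: Voisin showed that Lang's conjecture for the very general quintic threefold contradicts Clemens' conjecture \cite{Voi04}.

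Our proof starts from a free rational curve in the smooth locus of a quotient by $\sigma$, which exists by a theorem of Xu \cite{Xu26}. The preimage of this curve may have large genus. The new step is to lower the genus by making branch points collide. The holomorphic volume form gives a sharp dimension bound, and this bound controls the limit even when it meets the singular locus.

\subsection*{Outline of the proof}

The minimal model program reduces Theorem~\ref{thm:general} to a variety $Y$ with canonical singularities and $K_Y\sim0$. Set $n=\dim Y$ and $X=Y/\langle\sigma\rangle$. We describe the case $m=2$. The \emph{weight} $W$ of a map $f:\PP^1\to X$ is half the number of branch points of the induced double cover of $\PP^1$. That cover has genus $W-1$, so we look for a covering family of weight two.

By Proposition~\ref{prop:bound}, every covering family $V$ of maps of weight $W$ satisfies
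\[
 W\geq2,\qquad \dim V\leq n+W .
\]
The deformations of a free curve in $X_{\reg}$ attain this dimension.

Suppose that $\dim V=n+W$ and $W\geq3$. We mark the branch points and take the closure of $V$ in a space of tuples of binary forms. The locus where two marked points agree has a component of dimension $n+W-1$ whose members still pass through general points of $X$. A member consists of a map $f'$, of some weight $W'<W$, together with base points and marked points. Let $\ell$ be the number of these points which $f'$ sends to a general point of $X$. The other points are determined by $f'$ up to finitely many choices, so
\[
 n+W-1\leq n+W'+\ell .
\]
At each of the $\ell$ points a rational curve through a general point of $X$ breaks off, and it carries away weight at least two (Lemma~\ref{lem:limit}). Hence $W-W'\geq\max\{1,2\ell\}$. This forces equality above, so the maps $f'$ again attain the dimension bound. We repeat the process until the weight is two.

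\section{Preliminaries}\label{sec:preliminaries}

All varieties are defined over $\CC$. Our terminology for singularities of pairs is that of \cite{KM98}.

\subsection{Covering by curves}\label{subsec:covering}

The nonconstant maps from $m$-curves to a projective variety $Y$ form countably many families of finite type. So either there is a smooth projective family $\cC\to T$ of $m$-curves with a dominant morphism $\cC\to Y$ which is nonconstant on the fibres, or all the images lie in a countable union of proper closed subsets. The first alternative holds exactly when $Y$ is covered by $m$-curves. In that case we may cut $T$ so that $\dim T=\dim Y-1$.

It follows that the property passes to the target of a generically finite dominant rational map. It holds for $Y$ if it holds for the general fibre of a surjective morphism $Y\to S$. It also holds for uniruled varieties, since every projective curve maps onto $\PP^1$.

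\subsection{Pseudo-effective divisors and thresholds}

\begin{proposition}\label{prop:psef} (\cite[Corollary~0.3]{BDPP13}, \cite[\S1]{KL07})
Let $\mu:\widetilde Y\to Y$ be a projective resolution of a normal projective variety.

\noindent (1) $Y$ is uniruled if and only if $K_{\widetilde Y}$ is not pseudo-effective.

\noindent (2) A pseudo-effective $\mu$-exceptional $\QQ$-divisor is effective.
\end{proposition}

In particular, if $K_Y$ is $\QQ$-Cartier and numerically trivial, then $Y$ is uniruled or has canonical singularities.

\begin{proposition}\label{prop:mmp} (\cite[Corollaries~1.3.3 and~1.4.3]{BCHM10})
A projective klt pair $(X,\Delta)$ has a small projective $\QQ$-factorialization. Assume that $X$ is $\QQ$-factorial and $K_X+\Delta$ is not pseudo-effective. Then there is a birational contraction $X\dashrightarrow X'$ such that the image pair $(X',\Delta')$ is $\QQ$-factorial and klt, and has a $(K_{X'}+\Delta')$-negative Mori fibration $X'\to S$.
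\end{proposition}

\begin{proposition}\label{prop:acc} (\cite[Theorems~1.1 and~1.5]{HMX14})
For fixed $n$, neither of the following sets contains an infinite strictly increasing sequence.

\noindent (1) The log canonical thresholds of nonzero reduced divisors on $\QQ$-factorial klt varieties of dimension $n$.

\noindent (2) The numbers $c\in(0,1]$ for which there is a projective lc pair $(F,cB)$ with $\dim F\leq n$, with $B\ne0$ reduced, and with $K_F+cB\equiv0$.
\end{proposition}

\subsection{Free rational curves and the theorem of Xu}

A nonconstant map $f$ from $\PP^1$ to a smooth variety $U$ is called \emph{free} when $f^*T_U$ is generated by global sections.

\begin{proposition}\label{prop:free} (\cite[\S II.3]{Kol96})
Let $f:\PP^1\to U$ be free, with $U$ smooth and quasi-projective. Then $\Mor(\PP^1,U)$ is smooth at $f$ of dimension $\dim U-\deg f^*K_U$, and the evaluation morphism is smooth along $\{f\}\times\PP^1$. Consequently, a general deformation of $f$ is free, misses a given closed subset of codimension at least two, and pulls a given reduced divisor back to a reduced divisor.
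\end{proposition}

\begin{theorem}\label{thm:xu} (\cite[Theorem~1.1]{Xu26})
The smooth locus of a klt Fano variety of positive dimension contains a free rational curve.
\end{theorem}

We need the following consequence.

\begin{lemma}\label{lem:free}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta\equiv0$ and $\Delta\ne0$. Then there is a free map $\PP^1\to X_{\reg}$.
\end{lemma}
\begin{proof}
Let $X_0\to X$ be a small $\QQ$-factorialization. Then $X_0$ is klt, and $-K_{X_0}$ is numerically equivalent to a nonzero effective divisor. Proposition~\ref{prop:mmp} for $(X_0,0)$ gives a birational contraction $X\dashrightarrow X'$ and a Mori fibration $X'\to S$. Its general fibre $F$ is a klt Fano variety, and $F_{\reg}$ lies in $X'_{\reg}$ with trivial normal bundle.

Theorem~\ref{thm:xu} gives a free curve in $F_{\reg}$. It is free in $X'_{\reg}$, because an extension of globally generated bundles on $\PP^1$ is globally generated. The map $X'\dashrightarrow X$ contracts no divisor. It is therefore an open immersion on an open set $U\subset X'_{\reg}$ whose complement has codimension at least two. By Proposition~\ref{prop:free}, a general deformation of our curve lies in $U$.
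\end{proof}

\section{The inductive statement and the initial family}\label{sec:inductive}

Most of the paper is devoted to the following case. Here we set up an induction for it and construct the family from which the induction starts.

\begin{theorem}\label{thm:trivial}
Let $Y$ be a normal projective variety with canonical singularities and $K_Y\sim0$. Let $\sigma$ be an automorphism of prime order $m$ which fixes a prime divisor pointwise. Then $Y$ is covered by $m$-curves.
\end{theorem}

The notation below stays in force through Subsection~\ref{subsec:collision}.

\subsection{Types and weights}

Set $n=\dim Y$. Let $\pi:Y\to X=Y/\langle\sigma\rangle$ be the quotient and $B\neq0$ its reduced branch divisor. We have
\begin{equation}\label{eq:hurwitz}
 K_Y=\pi^*\bigl(K_X+(1-\tfrac1m)B\bigr),
\end{equation}
and $(X,(1-\frac1m)B)$ is klt by \cite[Proposition~5.20]{KM98}.

Let $\Omega$ generate $H^0(Y,K_Y)$ and write $\sigma^*\Omega=\zeta\Omega$. At a general point of any pointwise fixed divisor, that divisor has an equation $u$ which is an eigenfunction of $\sigma$. Its eigenvalue is the determinant of $d\sigma$, so $\sigma^*u=\zeta u$. In particular $\zeta$ is a primitive $m$-th root of unity.

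Choose $y\in\CC(Y)^*$ with $\sigma^*y=\zeta y$, and set $h=y^m\in\CC(X)$. For $u$ as above, $y/u$ lies in $\CC(X)$, and $u^m$ is a uniformizer along the corresponding component of $B$. Along all other prime divisors of $X$ the map $\pi$ is unramified. Hence
\begin{equation}\label{eq:kummer}
 \dv h=B+mD
\end{equation}
for an integral Weil divisor $D$. Set $X^\circ=X_{\reg}\setminus\Supp(\dv h)$. Over $X^\circ$, the variety $Y$ is the \'etale cover $y^m=h$.

\begin{definition}\label{def:weight}
For $a\in\ZZ/m$, let $w(a)\in[0,1)$ be the fractional part of $-a/m$. Let $f:\PP^1\to X$ be a morphism, possibly constant, whose image meets $X^\circ$. The \emph{type} of $f$ at a point $p$, and the \emph{weight} of $f$, are
\[
 a_p(f)=\ord_p(f^*h)\bmod m,\qquad W(f)=\sum_{p\in\PP^1}w(a_p(f)).
\]
We call $p$ a \emph{branch point} if $a_p(f)\ne0$, and a \emph{simple} branch point if $a_p(f)=1$.
\end{definition}

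The weight is a nonnegative integer because $\dv(f^*h)$ has degree zero. Note that $w(1)=1-1/m$, and that $w(a)\geq1/m$ for $a\ne0$. For any finite collection of types,
\begin{equation}\label{eq:loss}
 \sum_i w(a_i)-w\Bigl(\sum_i a_i\Bigr)=\Bigl\lfloor\sum_i w(a_i)\Bigr\rfloor\geq0 .
\end{equation}

\begin{lemma}\label{lem:prepare}
Let $V\subset\Mor(\PP^1,X)$ be an irreducible constructible set of maps whose images meet $X^\circ$. There is a smooth variety $V'$, \'etale over a locally closed subvariety which is dense in $V$, with the following property. For the evaluation $e:V'\times\PP^1\to X$, the divisor of $e^*h$ is a sum of multiples of disjoint sections of $V'\times\PP^1\to V'$. In particular, the list of types of the branch points is constant on a dense open subset of $V$.
\end{lemma}
\begin{proof}
Replace $V$ by a smooth locally closed subvariety which is dense in it. The divisor of $e^*h$ contains no fibre of $V\times\PP^1\to V$. Its support is therefore finite over $V$, and it is \'etale over a dense open subset. Take a connected \'etale cover of that subset over which the support splits into sections.
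\end{proof}

\subsection{The inductive statement}

\begin{definition}\label{def:family}
A \emph{family} is an irreducible constructible set $V\subset\Mor(\PP^1,X)$ of nonconstant maps whose images meet $X^\circ$ and whose branch points have a fixed list of types. We write $W(V)$ for the common weight. The family is \emph{covering} if the images of its members have dense union in $X$. It is \emph{admissible} if it is covering, its members have at most one branch point which is not simple, and
\[
 \dim V=n+W(V).
\]
\end{definition}

\begin{theorem}\label{thm:induction}
If there is an admissible family of weight $W\geq3$, then there is an admissible family of weight $W-1$ or $W-2$.
\end{theorem}

The proof is given in Section~\ref{sec:final}. The first admissible family comes from a free curve.

\begin{lemma}\label{lem:initial}
An admissible family exists.
\end{lemma}
\begin{proof}
By \eqref{eq:hurwitz} and Lemma~\ref{lem:free}, there is a free curve in $X_{\reg}$. Let $V$ be a sufficiently small dense open subset of its component of $\Mor(\PP^1,X_{\reg})$. By Proposition~\ref{prop:free}, the evaluation is dominant, and each $f\in V$ meets $X^\circ$ and has $f^*B$ reduced. Since $D$ is Cartier on $X_{\reg}$, equation \eqref{eq:kummer} shows that the branch points of $f$ are the points of $f^*B$, and that all of them are simple. Therefore
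\[
 W(V)=(1-\tfrac1m)\deg f^*B=-\deg f^*K_X=\dim V-n . \qedhere
\]
\end{proof}

\section{A dimension bound and limits of curves}\label{sec:limits}

We now bound the dimension of a covering family by its weight, and follow the branch points through a degeneration. The curves in this section may meet the singular locus of $X$ in any way.

\subsection{The dimension of a covering family}

The next proposition is an equivariant form of the classical estimate by the normal sheaf (compare \cite{AC81}).

\begin{proposition}\label{prop:bound}
Every covering family $V$ satisfies $\dim V\leq n+W(V)$ and $W(V)\geq2$.
\end{proposition}
\begin{proof}
Let $\widetilde Y\to Y$ be a $\sigma$-equivariant projective resolution which is an isomorphism over $Y_{\reg}$. Since $Y$ has canonical singularities, $\Omega$ is a regular form on $\widetilde Y$. It has no zeros over $X^\circ$.

Take $e:V'\times\PP^1\to X$ as in Lemma~\ref{lem:prepare}. Let $P_1,\ldots,P_k$ be the sections whose multiplicity in $\dv(e^*h)$ is prime to $m$. Let $\cC\to V'\times\PP^1$ be the normalization of the cover $y^m=e^*h$; we allow it to be disconnected. It is \'etale away from the $P_i$. Near $P_i=(x=0)$, it is given \'etale locally by $x=u^m$. Thus $\cC$ is smooth over $V'$. The map $e$ lifts to a $\sigma$-equivariant rational map $\cC\dashrightarrow\widetilde Y$. Its indeterminacy locus has codimension at least two, so it becomes a morphism after we shrink $V'$.

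Fix a general $v\in V'$. Let $f:\PP^1\to X$ be the corresponding map and $p_1,\ldots,p_k$ its branch points. Write $\varpi:\Gamma\to\PP^1$ and $g:\Gamma\to\widetilde Y$ for the maps from the fibre $\Gamma=\cC_v$. Set
\[
 E=(\varpi_*g^*T_{\widetilde Y})^{\sigma},\qquad
 \cT=T_{V'\times\PP^1}\Bigl(-\log\sum_iP_i\Bigr)\Big|_{\{v\}\times\PP^1}.
\]
Then $E$ is a vector bundle of rank $n$ on $\PP^1$, and it agrees with $f^*T_X$ over $f^{-1}X^\circ$. Since $x\partial_x=\frac1m u\partial_u$, a vector field tangent to the $P_i$ lifts to a regular invariant vector field on $\cC$. Hence $de$ extends to a homomorphism $\psi:\cT\to E$. It is generically surjective because $e$ is dominant.

There is an exact sequence
\[
 0\longrightarrow L\longrightarrow\cT\longrightarrow T_vV'\otimes\OO_{\PP^1}\longrightarrow0,
 \qquad L=T_{\PP^1}\Bigl(-\sum_ip_i\Bigr).
\]
As $f$ is nonconstant, $\psi|_L$ is injective. Set $N=E/\psi(L)$. The induced map $T_vV'\otimes\OO_{\PP^1}\to N$ has torsion cokernel, so $H^1(\PP^1,N)=0$.

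We claim that the kernel of $T_vV'\to H^0(\PP^1,N)$ has dimension at most three. A vector $\xi$ in the kernel has, locally on $\PP^1$, a unique lift to $\cT$ which is killed by $\psi$. These lifts glue to a section $(\xi,\theta)$ with $\theta\in H^0(\PP^1,T_{\PP^1})$, and $\theta$ depends linearly on $\xi$. Suppose that $\theta=0$, and choose an embedding $X\subset\PP^r$. The image of $\xi$ in $H^0(\PP^1,f^*T_{\PP^r})$ vanishes on $f^{-1}X^\circ$, so it is zero. Since $V'\to\Mor(\PP^1,\PP^r)$ is unramified, $\xi=0$. The claim follows. As $\chi(L)=3-k$, we obtain
\begin{equation}\label{eq:count}
 \dim V\leq3+\chi(E)-\chi(L)=n+k+\deg E .
\end{equation}

Let $M\subset\varpi_*\OO_\Gamma$ be the line bundle of functions $\varphi$ with $\sigma^*\varphi=\zeta\varphi$. Evaluating $\Omega$ on $n$ invariant vector fields along $g$ gives such a function. This defines a nonzero map $\det E\to M$. The rational sections of $M$ are the products $y\rho$ with $\rho\in\CC(\PP^1)$. Such a product is regular over $p$ exactly when $\ord_p(f^*h)+m\ord_p\rho\geq0$. Therefore
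\[
 \deg E\leq\deg M=\sum_p\Bigl\lfloor\frac{\ord_p(f^*h)}{m}\Bigr\rfloor
 =-\sum_{i=1}^k\bigl(1-w(a_{p_i}(f))\bigr)=W(V)-k .
\]
Together with \eqref{eq:count}, this gives $\dim V\leq n+W(V)$.

Finally, let $V^+$ be the set of all reparametrizations of members of $V$. It is a covering family of weight $W(V)$. The fibres of the evaluation $V^+\times\PP^1\to X$ are unions of three-dimensional orbits of $\PGL_2$. So $n+2\leq\dim V^+\leq n+W(V)$.
\end{proof}

\begin{corollary}\label{cor:sigma}
There is a countable union $\Sigma\supset X\setminus X^\circ$ of proper closed subsets of $X$ such that $W(f)\geq2$ for every nonconstant $f:\PP^1\to X$ whose image meets $X\setminus\Sigma$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:prepare} and noetherian induction, the nonconstant maps whose images meet $X^\circ$ form a countable union of families. By Proposition~\ref{prop:bound}, the members of a family of weight at most one all map into one proper closed subset.
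\end{proof}

\subsection{Branch points in the limit}\label{subsec:limit}

Let $V$ be an admissible family of weight $W$. Fix an embedding $X\subset\PP^r$, and let $d$ be the degree of the members of $V$. We use the linear compactification of the space of maps, as in \cite{Giv96}. Let $\mathbf P$ be the projective space of nonzero $(r+1)$-tuples of binary forms of degree $d$. Removing the common factor identifies a point $F\in\mathbf P$ with a pair $(f,\beta)$. Here $\beta$ is an effective divisor on $\PP^1$, and $f:\PP^1\to\PP^r$ has degree $d-\deg\beta$.

Take $V'$ as in Lemma~\ref{lem:prepare}. Let $p_1(v),\ldots,p_k(v)$ be the branch points of the map $f_v$, and let $a_1,\ldots,a_k$ be their types. Let $Q$ be the closure of the image of
\begin{equation}\label{eq:Q}
 V'\times\PGL_2\longrightarrow\mathbf P\times(\PP^1)^k,\qquad
 (v,\gamma)\longmapsto\bigl(f_v\circ\gamma,\gamma^{-1}p_1(v),\ldots,\gamma^{-1}p_k(v)\bigr).
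\end{equation}
It is an irreducible projective variety, stable under reparametrization. The image of \eqref{eq:Q} projects with finite fibres onto a covering family of weight $W$, and this family contains a dense subset of $V$. Hence Proposition~\ref{prop:bound} gives
\begin{equation}\label{eq:dimQ}
 \dim Q=n+W .
\end{equation}
For $z\in Q$, write $(f_z,\beta_z)$ and $p_1(z),\ldots,p_k(z)$ for its coordinates. The map $f_z$ takes values in $X$, since the equations of $X$ impose closed conditions on $\mathbf P$.

\begin{lemma}\label{lem:limit}
Let $z\in Q$, and assume that the image of $f_z$ meets $X^\circ$. For $s\in\PP^1$, set $I_s=\{i:p_i(z)=s\}$.

\noindent (1) We have $a_s(f_z)=\sum_{i\in I_s}a_i$.

\noindent (2) Assume that $f_z(s)\notin\Sigma$, and that $I_s\ne\varnothing$ or $s\in\Supp\beta_z$. Then $\sum_{i\in I_s}w(a_i)\geq2$.
\end{lemma}
\begin{proof}
Choose a smooth pointed curve $(S,0)$ and a morphism $S\to Q$ which sends $0$ to $z$ and $S\setminus\{0\}$ into the image of \eqref{eq:Q}. We get sections $P_i$ of $S\times\PP^1\to S$ and a rational map $\Phi:S\times\PP^1\dashrightarrow X$. After shrinking $S$, this map is given by a tuple of forms whose common zero set is the finite set $\{0\}\times\Supp\beta_z$. Restriction to a general fibre shows that the horizontal part of $\dv(\Phi^*h)$ is congruent to $\sum_ia_iP_i$ modulo $m$.

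Apply semistable reduction to a resolution of $\Phi$. After a finite base change, there is a smooth surface $\cP$ with a projective birational morphism $\mu:\cP\to S\times\PP^1$ such that $\Psi=\Phi\mu$ is a morphism, $\mu$ is an isomorphism over $S\setminus\{0\}$, and the fibre $\cP_0$ is a reduced tree of smooth rational curves. Let $C_0$ be the strict transform of $\{0\}\times\PP^1$, so that $\Psi|_{C_0}=f_z$. Let $q_i$ be the point where the strict transform of $P_i$ meets $\cP_0$.

Let $C$ be a component of $\cP_0$ such that $\Psi(C)$ meets $X^\circ$. The leaves of a reducible fibre are $(-1)$-curves. Contracting leaves other than $C$ one at a time, we reach a $\PP^1$-bundle over $S$ with central fibre $C$. Write $r_C:\cP_0\to C$ for the induced retraction. On this bundle, $\Phi^*h$ is a unit at the generic point of $C$. So we can restrict its divisor to $C$, and we find
\begin{equation}\label{eq:types}
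 a_q(\Psi|_C)=\sum_{i\,:\,r_C(q_i)=q}a_i\qquad(q\in C).
\end{equation}
Taking $C=C_0$ gives (1).

For (2), set $x=f_z(s)$. Suppose first that $\Psi$ is constant on $\mu^{-1}(0,s)$. Then $\Phi$ is a morphism near $(0,s)$, with value $x\in X^\circ$ at that point. So $\Phi^*h$ is a unit there, and $I_s=\varnothing$. Moreover, the tuple defining $\Phi$ is locally a regular function times a tuple without common zeros. That function has finitely many zeros on a smooth surface, so it has none. Thus $s\notin\Supp\beta_z$, contrary to our assumption.

It follows that $\Psi$ is nonconstant on some component of $\mu^{-1}(0,s)$. Choose such a component $C$ as close to $C_0$ as possible, and let $q\in C$ be the point $r_C(C_0)$. The components between $C_0$ and $C$ are contracted, so $\Psi(q)=x$. Hence $a_q(\Psi|_C)=0$, and $W(\Psi|_C)\geq2$ by Corollary~\ref{cor:sigma}. For $i\notin I_s$ we have $r_C(q_i)=q$. Now \eqref{eq:types} and \eqref{eq:loss} give
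\[
 2\leq W(\Psi|_C)=\sum_{q'\ne q}w\bigl(a_{q'}(\Psi|_C)\bigr)\leq\sum_{i\in I_s}w(a_i). \qedhere
\]
\end{proof}

\section{Collision and proofs of the main theorems}\label{sec:final}

We first prove the inductive statement and Theorem~\ref{thm:trivial}. The results of the introduction are then reduced to that theorem.

\subsection{Colliding two branch points}\label{subsec:collision}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
Let $V$ be admissible of weight $W\geq3$, and form $Q$ as in Subsection~\ref{subsec:limit}. Note that $k>W$. Number the branch points so that $a_2=\cdots=a_k=1$.

\smallskip\noindent\textbf{Step~1.} We find a divisor in $Q$ on which $p_1=p_2$ and whose members pass through general points of $X$.

Take $v\in V'$ and $c\in\PP^1$ with $f_v(c)\in X^\circ$. Then $c$ is not a branch point. Choose a coordinate $x$ on $\PP^1$ which vanishes at $c$, and consider the maps $x\mapsto f_v(\tau x)$ for $\tau\in\CC^*$. As $\tau\to0$, all their branch points tend to $\infty$. In $\mathbf P$ the maps tend to the constant map with value $f_v(c)$ and base divisor $d[\infty]$. So the locus $\{p_1=p_2\}\subset Q$ contains points $z$ with $f_z$ constant, and their values are dense in $X$.

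Choose an irreducible component $Z$ of this locus for which these values are still dense. The locus is the support of an effective Cartier divisor on $Q$. By \eqref{eq:dimQ},
\[
 \dim Z=n+W-1 .
\]
The evaluation $(z,c)\mapsto f_z(c)$ is a morphism on the open subset of $Z\times\PP^1$ where $c\notin\Supp\beta_z$. It is dominant by the choice of $Z$. Hence it remains dominant over every dense open subset of $Z$.

\smallskip\noindent\textbf{Step~2.} We estimate $\dim Z$ in terms of the maps $f_z$.

Choose a smooth variety $T$, \'etale over a dense open subset of $Z$, with the following properties. The map $z\mapsto f_z$ is a morphism $T\to\Mor(\PP^1,X)$, and every $f_z$ meets $X^\circ$. The set $\Supp\beta_z\cup\{p_1(z),\ldots,p_k(z)\}$ consists of distinct points $s_1(z),\ldots,s_N(z)$, given by morphisms $s_j:T\to\PP^1$. The multiplicity of $\beta_z$ at $s_j(z)$ and the set
\[
 I_j=\{i:p_i(z)=s_j(z)\}
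\]
do not depend on $z$.

Let $V_1$ be the image of $T$ in $\Mor(\PP^1,X)$. By Lemma~\ref{lem:limit}(1), its members have a fixed list of types, and so a common weight $W'$. If they are nonconstant, then $V_1$ is a covering family by Step~1. If they are constant, then $W'=0$ and $\dim V_1\leq n$. Using Proposition~\ref{prop:bound} in the first case, we have $\dim V_1\leq n+W'$ in both.

Call an index $j$ \emph{moving} if the morphism $T\to X$, $z\mapsto f_z(s_j(z))$, is dominant. Let $\ell$ be the number of moving indices. There is a proper closed subset $X_1\subset X$ which contains $f_z(s_j(z))$ for all $z$ and all other indices $j$. Shrink $T$, and with it $V_1$, so that no $f_z$ maps into $X_1$. Then $f_z^{-1}X_1$ is finite. Thus $f_z$ and the points $s_j(z)$ with $j$ moving determine $z$ up to finitely many choices. We conclude that
\begin{equation}\label{eq:upper}
 n+W-1\leq\dim V_1+\ell\leq n+W'+\ell .
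\end{equation}

\smallskip\noindent\textbf{Step~3.} We compare \eqref{eq:upper} with the loss of weight.

By Lemma~\ref{lem:limit}(1) and \eqref{eq:loss},
\[
 W-W'=\sum_{j=1}^N\lambda_j,\qquad \lambda_j=\Bigl\lfloor\sum_{i\in I_j}w(a_i)\Bigr\rfloor .
\]
If $|I_j|\geq2$, then $I_j$ contains an index of type $1$ and another index of nonzero type, so $\lambda_j\geq1$. This applies to the set $I_{j_0}$ which contains $1$ and $2$. If $j$ is moving, then $f_z(s_j(z))\notin\Sigma$ for very general $z$, and Lemma~\ref{lem:limit}(2) gives $\lambda_j\geq2$. Combining this with \eqref{eq:upper}, we get
\[
 \max\{1,2\ell\}\leq W-W'\leq1+\ell .
\]
Hence $(\ell,W-W')$ is $(0,1)$ or $(1,2)$.

In either case, equality holds throughout \eqref{eq:upper}, so $\dim V_1=n+W'$. We have $W'\geq W-2>0$, so the maps $f_z$ are nonconstant and $V_1$ is a covering family. Also, exactly one $\lambda_j$ is nonzero, namely $\lambda_{j_0}$. For $j\ne j_0$, the set $I_j$ is therefore empty or consists of a single index $i\geq3$. By Lemma~\ref{lem:limit}(1), every branch point of $f_z$ other than $s_{j_0}(z)$ is simple. So $V_1$ is admissible.
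\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
By Lemma~\ref{lem:initial}, there is an admissible family $V$ of least weight. Proposition~\ref{prop:bound} and Theorem~\ref{thm:induction} show that $W(V)=2$. Let its members have $k$ branch points, of types $a_1,1,\ldots,1$. Then
\[
 w(a_1)+(k-1)(1-\tfrac1m)=2,\qquad \tfrac1m\leq w(a_1)\leq1-\tfrac1m .
\]
For $f\in V$, let $\Gamma$ be the normalization of the cover $y^m=f^*h$ of $\PP^1$. If $m=2$, then $k=4$, so $\Gamma$ has genus one. If $m\geq3$, then $k=3$. Placing two simple branch points at $0$ and $1$ and the remaining one at $\infty$, we see that $\Gamma\simeq C_m$.

The map $f$ lifts to a nonconstant equivariant morphism $\Gamma\to Y$. Its image contains the whole preimage of $f(\PP^1)\cap X^\circ$. Since $V$ is covering, these images contain a dense open subset of $Y$.
\end{proof}

\subsection{Reduction to a trivial canonical divisor}

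\begin{lemma}\label{lem:index}
Theorem~\ref{thm:trivial} remains true when $K_Y\sim0$ is replaced by $K_Y\equiv0$.
\end{lemma}
\begin{proof}
By \cite[Theorem~8.2]{Kaw85}, the divisor $K_Y$ is torsion. Let $r$ be its order, and let $\omega$ generate $H^0(Y,rK_Y)$. The index-one cover $Y'\to Y$ is the normal finite cover whose restriction to $Y_{\reg}$ is the connected \'etale cover
\[
 \{(x,\alpha):x\in Y_{\reg},\ \alpha\in\textstyle\bigwedge^{\dim Y}T_x^*Y,\ \alpha^{\otimes r}=\omega(x)\}.
\]
We have $K_{Y'}\sim0$, and $Y'$ has canonical singularities by \cite[Proposition~5.20]{KM98}.

Let $R_0$ be a prime divisor fixed pointwise by $\sigma$. Let $\zeta$ be the determinant of $d\sigma$ along $R_0\cap Y_{\reg}$. The form $\sigma^*\omega$ is a constant multiple of $\omega$, and evaluating on $R_0$ gives $\sigma^*\omega=\zeta^r\omega$. So
\[
 (x,\alpha)\longmapsto\bigl(\sigma(x),\zeta\cdot(\sigma^{-1})^*\alpha\bigr)
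\]
defines an automorphism of $Y'$ of order $m$. It fixes the preimage of $R_0$ pointwise. By Theorem~\ref{thm:trivial}, $Y'$ is covered by $m$-curves, and hence so is $Y$.
\end{proof}

The use of Proposition~\ref{prop:acc} at a pseudo-effective threshold in the next proof follows \cite{DHP13} and \cite{Gon15}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $Y$ is not uniruled, so that $K_Y$ is pseudo-effective. Let $\pi:Y\to X$ be the quotient by $\sigma$, let $B$ be its reduced branch divisor, and set $c=1-1/m$. Then $X$ is $\QQ$-factorial, $(X,cB)$ is klt, and
\[
 \pi^*(K_X+tB)=K_Y-m(c-t)R .
\]
Thus $K_X+cB$ is pseudo-effective, while $K_X+tB$ is not for any $t<c$.

Choose positive rational numbers $t_i$ which increase strictly to $c$. Apply Proposition~\ref{prop:mmp} to $(X,t_iB)$. We get birational contractions $X\dashrightarrow X_i$ and Mori fibrations $X_i\to S_i$. Let $B_i$ be the image of $B$, and let $F_i$ be a general fibre. The divisor $K_{X_i}+cB_i$ is pseudo-effective, and the relative Picard number is one. So $B_i$ is ample over $S_i$, and there is a number $c_i$ with
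\[
 t_i<c_i\leq c,\qquad K_{F_i}+c_iB_i|_{F_i}\equiv0 .
\]
The log canonical threshold of $B_i$ exceeds $t_i$. By Proposition~\ref{prop:acc}(1), the pair $(X_i,cB_i)$ is lc for large $i$. Then $(F_i,c_iB_i|_{F_i})$ is lc, and $B_i|_{F_i}$ is reduced and nonzero. Proposition~\ref{prop:acc}(2) gives $c_i=c$ for large $i$. Fix such an $i$.

Let $\pi_i:Y_i\to X_i$ be the normalization of $X_i$ in $\CC(Y)$. Then $\sigma$ acts on $Y_i$ over $X_i$. Since $X\dashrightarrow X_i$ extracts no divisor, the branch divisor of $\pi_i$ is $B_i$, and $K_{Y_i}=\pi_i^*(K_{X_i}+cB_i)$. The general fibre $G=\pi_i^{-1}F_i$ of $Y_i\to S_i$ is normal, and $K_G\equiv0$. It is connected because $G\to F_i$ is totally ramified over $B_i\cap F_i$. The automorphism $\sigma$ has order $m$ on $G$ and fixes the preimage of $B_i\cap F_i$ pointwise.

By Proposition~\ref{prop:psef}, $G$ is uniruled or has canonical singularities. In the second case Lemma~\ref{lem:index} applies. So $G$ is covered by $m$-curves in both cases. By Subsection~\ref{subsec:covering}, the same holds for $Y_i$ and for $Y$.
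\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The map of degree two defines a birational involution $\sigma$ of $Y$. An equivariant resolution of its graph gives a resolution $\mu:\widetilde Y\to Y$ on which $\sigma$ is regular. After blowing up the fixed locus, we may assume that it is a divisor $R$, possibly zero. The quotient $\pi:\widetilde Y\to X$ is then a map onto a smooth uniruled variety, and $K_{\widetilde Y}=\pi^*K_X+R$.

Since $Y$ is Calabi--Yau, $K_{\widetilde Y}\equiv E$ for an effective $\mu$-exceptional divisor $E$ with integer coefficients. Suppose that $E-\epsilon R$ is pseudo-effective for some $\epsilon>0$, which we may take rational. Intersecting with $(\mu^*H)^{\dim Y-1}$ for an ample divisor $H$ shows that $R$ is $\mu$-exceptional. Proposition~\ref{prop:psef}(2) then gives $E\geq\epsilon R$. As $E$ is integral and $R$ is reduced, $E\geq R$. So $\pi^*K_X\equiv E-R$ is pseudo-effective, which is impossible because $X$ is uniruled.

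Therefore Theorem~\ref{thm:general} applies to $\widetilde Y$ with $m=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
By Theorem~\ref{mainthm}, there is a family $\cE\to T$ of curves of genus one with a generically finite dominant morphism to $Y$. Suppose first that its $j$-invariant is nonconstant on some curve in $T$. Take a semistable model at a pole of $j$ and resolve the map to $Y$. All components of the special fibre are rational. At least one is not contracted, since the fibre has positive degree against an ample divisor on $Y$.

Suppose now that $j$ is constant and that $Y$ contains no rational curve. After a base change, we get a generically finite dominant rational map $\phi:C\times\overline T\dashrightarrow Y$, where $C$ is an elliptic curve and $\overline T$ is smooth and projective. As $Y$ has no rational curves, $\phi$ is a morphism \cite[Corollary~1.5]{KM98}. A nonzero vector field on $C$ gives a nonzero section of $\phi^*T_Y$. Multiply its values at the $\delta=\deg\phi$ points of a general fibre. We obtain a nonzero bounded section of $\Sym^\delta T_Y$ on a dense open subset, and it extends to $Y$. But a simply connected compact K\"ahler manifold with $c_1=0$ has no such section \cite{Kob80}.
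\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:general} is necessary for elliptic curves of the kind we construct. Assume that $Y$ is smooth and not uniruled. Let $\cE\to T$ be a family of curves of genus one, on whose fibres $\sigma$ acts with fixed points, and let $\phi:\cE\to Y$ be equivariant, dominant and generically finite. Then $m\leq3$. The ramification divisor of $\phi$ has degree $-K_Y\cdot C\leq0$ on a general fibre $C$. So $K_Y\cdot C=0$, and $\phi$ is \'etale along $C$. The fixed points on the fibres sweep out a divisor in $\cE$, which therefore maps onto a divisor contained in $R$. Hence $(K_Y-\epsilon R)\cdot C<0$ for every $\epsilon>0$.
\end{remark}

\end{document}
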